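\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
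\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{empt}[theorem]{\!\!}

\title{Derived equivalence, abelian fibrations,\\ and the zeta functions of varieties of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two derived equivalent smooth, projective varieties over a finite field have the same zeta function, in any dimension and any characteristic, unless they are generically fibered in $K$-trivial varieties that are not abelian. In particular, the zeta function is a derived invariant of varieties of maximal Albanese dimension. The proof rests on a local theorem, proven in an appendix: derived equivalent torsors under abelian varieties over a local field have the same volume.
\end{abstract}

\maketitle

One of the main questions about the derived category of a smooth, projective variety is how much of the cohomology of the variety it remembers. A conjecture of Orlov \cite{motives} says that it determines the rational motive. Over a finite field, it should therefore determine the zeta function.

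Honigs confirmed this for abelian varieties and surfaces \cite{honigs1} and then for threefolds \cite{honigs2}. Her method is to compare Frobenius eigenvalues through the cohomological Fourier--Mukai transform. That transform mixes cohomological degrees, and the known ways of separating them again run out as the dimension grows. The same difficulty arises for Hodge numbers over $\mathbb C$, where Antieau \cite{antieau} has settled dimension four and Abuaf \cite{abuaf1,abuaf2} has treated several individual Hodge numbers and all holomorphic symplectic varieties. For complex varieties of maximal Albanese dimension, Caucci and Pareschi \cite{cp} showed that the numbers $h^{0,j}$ are derived invariants.

In this paper we count points directly, with no bound on the dimension. A \emph{$K$-trivial fibration} on $X$ is a proper morphism $f\colon X^0\to S$ from a dense open subset of $X$ to a variety, such that $f_*\cO_{X^0}=\cO_S$ and $\omega_X$ is numerically trivial on the fibers. We call it \emph{abelian} if its geometric generic fiber is an abelian variety, possibly a point.

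\begin{thmA}
Let $X,Y/\F_q$ be derived equivalent smooth, projective varieties of dimension $n$, in characteristic $p$. If every $K$-trivial fibration on $X$ is abelian, then $\zeta(X)=\zeta(Y)$. This is the case if, over $\ov\F_q$, one of the following holds.
\begin{enumerate}
\item[(i)] The line bundle $\omega_X^{m}\otimes a^*H$ is big for some $m\in\mathbb Z$, some morphism $a$ from $X$ to an abelian variety, and some line bundle $H$ on that abelian variety.
\item[(ii)] There is a morphism $\varphi$ from $X$ onto a projective variety $B$ whose geometric generic fiber is an abelian variety, and $\omega_X^m\otimes\varphi^*H^{-1}$ has a nonzero section for some $m\in\mathbb Z$ and some ample $H$ on $B$.
\item[(iii)] We have $p\geq5$, and $\omega_X$ or $\omega_X^{-1}$ has Iitaka dimension at least $n-1$.
\end{enumerate}
\end{thmA}

Condition (i) says that $\omega_X$ or $\omega_X^{-1}$ is big relative to the Albanese morphism. With $m=0$ it covers all varieties of maximal Albanese dimension. We make no assumption on $Y$, on liftability, on the separability of the Albanese morphism, or on degenerate fibers. The derived invariance of Betti numbers for these three classes, over any field of characteristic $p$, follows (Corollary~\ref{betti}).

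Theorem~A does not settle Orlov's prediction in general. We attach a $K$-trivial fibration to each equivalence, and the case left open is that in which this fibration is not abelian. This happens, for example, for a kernel of full support between simply connected Calabi--Yau varieties.

To prove Theorem~A, we write $\#X(\F_q)$ as an integral over the $\F_q((t))$-points of $X$ and integrate along the fibers. The degenerate fibers form a set of measure zero. The other fibers are compared by the following theorem, which is proven in Appendix~\ref{app}. Serre duality lets an equivalence match volume forms on its source and target; see Definition~\ref{matched}.

\begin{thmB}
Let $K$ be a non-archimedean local field and let $\Phi\colon D^b(T)\to D^b(T')$ be an equivalence between smooth, projective varieties over $K$. If $T$ is a torsor under an abelian variety, then so is $T'$, and
\[
\int_{T(K)}|\theta|=\int_{T'(K)}|\theta'|
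\]
whenever the volume forms $\theta$ and $\theta'$ are matched by $\Phi$.
\end{thmB}

In particular $T$ has a rational point if and only if $T'$ does. Over global fields this is false \cite{aafh}.

Several of the ideas come from earlier work. Kawamata \cite{kawamata} compared canonical bundles along the support of the kernel. When $\omega_X^{\pm1}$ is big, Theorem~A amounts to his argument followed by Batyrev's \cite{batyrev}. Toda \cite{toda} related kernels to the Iitaka fibration. Integration along dual abelian fibrations, combined with Tate duality, is the method by which Groechenig, Wyss and Ziegler \cite{gwz} proved topological mirror symmetry for Hitchin systems. The case of Theorem~B in which $\Phi$ is given by the Poincar\'e bundle was announced by Vologodsky \cite{vologodsky}. We deduce that case from a theorem of Overkamp and Suzuki \cite{os}, and it is what allows us to handle wild ramification and inseparable polarizations.

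\section{Background}

Varieties are geometrically integral, equivalences are exact and linear over the base field, and functors between derived categories are derived. We write $\Phi_\E=p_{Y*}(p_X^*(-)\otimes\E)$ for the functor with kernel $\E\in D^b(X\times Y)$.

\begin{empt}\label{kernels}
We use the following standard facts; see \cite[Chapters 4--7]{huybrechts} and \cite{orlov}. Any equivalence $\Phi\colon D^b(X)\to D^b(Y)$ between smooth, projective varieties is of the form $\Phi_\E$, and $X$ and $Y$ have the same dimension $n$. The inverse has kernel $\E^\vee\otimes p_Y^*\omega_Y[n]$, and there is an isomorphism
\begin{equation}\label{sigma}
\sigma\colon \E\otimes p_X^*\omega_X\xrightarrow{\ \sim\ }\E\otimes p_Y^*\omega_Y .
\end{equation}
The support of $\E$ maps onto $X$ and onto $Y$ with geometrically connected fibers. The functor $\Phi^t\colon D^b(Y)\to D^b(X)$ with the same kernel $\E$ is also an equivalence. Equivalences are stable under extension of the base field and under exterior product.
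\end{empt}

We will apply the next theorem to the support of a kernel. It holds in every characteristic.

\begin{theorem}[Campana, Koll\'ar {\cite[Theorem IV.4.16]{kollar}}]\label{quotient}
Let $X$ and $Y$ be normal, projective varieties over an algebraically closed field. Let $Z\subset X\times Y$ be a closed subset that maps onto both factors and whose fibers $Z_y\subset X$ are connected. Call two points of $X$ equivalent if they are joined by a connected chain of sets $Z_y$. Then there is a proper morphism from a dense open subset of $X$ onto a variety, each fiber of which is an equivalence class. Two points in the same fiber are joined by a chain of bounded length.
\end{theorem}

\begin{empt}
Let $U$ be a smooth, projective variety of dimension $d$ over a field $K$, and let $\theta$ be a \emph{volume form}, that is, a nowhere vanishing section of $\omega_U$. For $G\in D^b(U)$ define
\[
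\tr_\theta\colon\Ext^d(G,G)\xrightarrow{\ \tr\ }H^d(U,\cO_U)\xrightarrow{\ \theta\ }H^d(U,\omega_U)\xrightarrow{\ \int\ }K .
\]
By Serre duality, $(v,b)\mapsto\tr_\theta(bv)=\tr_\theta(vb)$ is a perfect pairing between $\Hom(G,G')$ and $\Ext^d(G',G)$. We call $G$ \emph{simple} if $\End(G)=K$. In that case $\tr_\theta$ is an isomorphism.
\end{empt}

\begin{lemma}\label{trace}
Let $\Phi\colon D^b(U)\to D^b(U')$ be an equivalence and let $\theta,\theta'$ be volume forms on $U,U'$. There is $c\in K^\times$ such that $\tr_{\theta'}\circ\,\Phi=\pm c\tr_\theta$ on $\Ext^d(G,G)$ for every simple $G$.
\end{lemma}

\begin{proof}
For each $G$ there is a unique $\nu_G\in\End(G)$ with $\tr_{\theta'}(\Phi a)=\tr_\theta(a\nu_G)$ for all $a\in\Ext^d(G,G)$. For $v\colon G\to G'$ and $b\in\Ext^d(G',G)$ we have
\[
\tr_\theta(bv\nu_G)=\tr_{\theta'}\Phi(bv)=\tr_{\theta'}\Phi(vb)=\tr_\theta(vb\nu_{G'})=\tr_\theta(b\nu_{G'}v),
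\]
so $v\nu_G=\nu_{G'}v$. Also $\nu_{G[1]}=\pm\nu_G[1]$. If $G$ is simple, then $\nu_G$ is a nonzero scalar. Any two line bundles admit nonzero maps to a third, so $\nu$ takes the same value $c$ on all line bundles. Finally, every simple $G$ receives a nonzero map from a shift of a line bundle.
\end{proof}

\begin{definition}\label{matched}
We say that $\theta$ and $\theta'$ are \emph{matched} by $\Phi$ if $c=\pm1$.
\end{definition}

This can be tested on a single simple object, and it determines $\theta'$ from $\theta$ up to sign. Matching has the following properties.
\begin{enumerate}
\item[(M1)] It is compatible with composition, inverses and exterior products. For exterior products, test on the structure sheaf and use the K\"unneth formula.
\item[(M2)] If $\Phi=F_*(-\otimes L)$ for an isomorphism $F$ and a line bundle $L$, then $\theta$ and $\theta'$ are matched exactly when $F^*\theta'=\pm\theta$.
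\item[(M3)] If $\Phi$ matches $\theta$ with $\theta'$, then $\Phi^t$ matches $\theta'$ with $\theta$. Indeed, $\Phi^t(G^\vee)^\vee\cong\Phi^{-1}(G)$ functorially by Grothendieck duality, and dualizing preserves traces up to sign.
\end{enumerate}

\begin{empt}\label{measures}
Let $K$ be a non-archimedean local field with residue field $k=\F_q$. We normalize the absolute value so that a uniformizer has absolute value $q^{-1}$, and extend it to $\ov K$. A volume form $\theta$ on a smooth $K$-variety $U$ defines a measure $|\theta|$ on $U(K)$, and we write $\vol(U,\theta)$ for its total mass. Proper closed subvarieties have measure zero, and Fubini's theorem holds for smooth morphisms \cite{igusa}.

Now let $K=k((t))$ and let $X/k$ be smooth and projective of dimension $n$. Local generators of $\omega_X$ define measures on the fibers of the reduction map $X(K)=X(k[[t]])\to X(k)$. Together these give a canonical measure $\mu_X$ on $X(K)$. Each fiber has mass $q^{-n}$, so
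\begin{equation}\label{weil}
\mu_X(X(K))=q^{-n}\,\#X(k).
\end{equation}
Let $\Omega$ be a volume form on an open subset $X^0\subset X$. For $x\in X^0(\ov K)$, choose a generator $\Omega_0$ of $\omega_X$ near the reduction of $x$ and put $\|\Omega\|(x)=|(\Omega/\Omega_0)(x)|$. This does not depend on $\Omega_0$, and $\mu_X=\|\Omega\|^{-1}|\Omega|$ on $X^0(K)$.
\end{empt}

\section{Fibrations}

Let $k=\F_q$. Fix an equivalence $\Phi_\E\colon D^b(X)\to D^b(Y)$ between smooth, projective varieties of dimension $n$ over $k$, and let $Z\subset X\times Y$ be the support of $\E$. A \emph{chain} is a sequence of geometric points, alternately of $X$ and of $Y$, in which each consecutive pair lies in $Z$.

\begin{proposition}\label{fibration}
There are dense open subsets $X^0\subset X$ and $Y^0\subset Y$, a smooth affine variety $S=\Spec R$, and flat projective morphisms $f\colon X^0\to S$ and $g\colon Y^0\to S$ with $f_*\cO=g_*\cO=\cO_S$, with the following properties.
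\begin{enumerate}
\item[(a)] We have $Z\cap(X^0\times Y)=Z\cap(X\times Y^0)\subset X^0\times_SY^0$. The restriction $\E^0$ of $\E$ to $X^0\times Y^0$ satisfies $\End(\E^0)=R$.
\item[(b)] For each geometric point $s$ of $S$, any two points of $X_s\sqcup Y_s$ are joined by a chain of bounded length.
\item[(c)] The line bundle $\omega_X$ is numerically trivial on the fibers of $f$.
\item[(d)] We have $\E^0\cong i_*\E'$ for some $\E'\in D^b(X^0\times_SY^0)$, where $i$ is the inclusion in $X^0\times Y^0$.
\item[(e)] If $f$ is smooth, then $g$ is smooth and $\E'$ is perfect. Moreover, for each field-valued point $s$ of $S$, the kernel $\E'_s$ defines an equivalence $\Phi_s\colon D^b(X_s)\to D^b(Y_s)$.
\end{enumerate}
These properties persist when $S$ is replaced by a dense affine open subset.
\end{proposition}

We call $f$ the \emph{fibration attached to $\E$}.

\begin{proof}
(a), (b). Apply Theorem~\ref{quotient} to $Z$ over $\ov k$. The equivalence relation is Galois invariant, so after intersecting the open subset with its conjugates we may assume that it is defined over $k$. After Stein factorization, the base is the topological quotient by the relation, equipped with the direct image of the structure sheaf. The Galois action therefore descends to it. Restricting to a Galois-stable affine open subset of the base gives $f\colon X^0\to S=\Spec R$ over $k$, with $R=H^0(X^0,\cO)$.

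Each $Z_y$ is nonempty and lies in one equivalence class, so it is either contained in $X^0$ or disjoint from it. The set $Y^0$ of points $y$ with $Z_y\subset X^0$ is open because $Z$ is proper, and
\[
Z^0:=Z\cap(X^0\times Y)=Z\cap(X\times Y^0).
\]
The inverse kernel $\cF$ also has support $Z$. Hence the restrictions $\E^0$ and $\cF^0$ are still inverse to each other under convolution. Convolution with them identifies $\Ext^*(\E^0,\E^0)$ with $\Ext^*(\cO_\Delta,\cO_\Delta)$, computed on either $X^0\times X^0$ or $Y^0\times Y^0$. Thus
\begin{equation}\label{ends}
\Ext^{<0}(\E^0,\E^0)=0,\qquad H^0(X^0,\cO)\xrightarrow{\ \sim\ }\End(\E^0)\xleftarrow{\ \sim\ }H^0(Y^0,\cO).
\end{equation}
The resulting isomorphism $R\cong H^0(Y^0,\cO)$ defines $g\colon Y^0\to S$. For $r\in R$, the function $r\otimes1-1\otimes r$ acts by zero on $\E^0$, so $Z^0\subset X^0\times_SY^0$. Since $Z^0$ is proper over $S$ and maps onto $Y^0$, the morphism $g$ is proper. Shrink $S$ so that it is smooth and $f,g$ are flat. This proves (a).

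Pairs of points joined by a chain of a given length form a closed set. So the last assertion of Theorem~\ref{quotient} passes from $\ov k$-points of $S$ to all geometric points. Every point of $Y_s$ is adjacent to a point of $X_s$, and (b) follows.

(c). Let $j\colon C\to Z$ be a morphism from a smooth, projective curve over an algebraically closed field. Some cohomology sheaf of $j^*\E$ has positive rank. Applying \eqref{sigma} to it and taking degrees shows that $\omega_X$ and $\omega_Y$ have the same degree on $C$.

Fix $x_0\in X_s$. Chains of a suitable fixed length starting at $x_0$ form a projective scheme, whose last coordinate maps it onto $X_s$. So any curve in $X_s$ is dominated by a curve $C$ of such chains. The canonical bundles pulled back along the successive coordinates all have the same degree on $C$. The first coordinate is constant, so this degree is zero.

(d). Put $P=R\otimes_kR$ and $\cO=\cO_{X^0\times Y^0}$. Represent $\E^0$ by a bounded below complex of injectives $I$. The truncation $\Lambda=\tau_{\leq0}\Hom^\bullet(I,I)$ is a differential graded $P$-algebra. By \eqref{ends}, the map $\Lambda\to H^0(\Lambda)=R$ is a quasi-isomorphism, and $P$ acts on $R$ by multiplication. Since $\cO$ is flat over $P$, the map
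\[
\cO\otimes_P\Lambda\longrightarrow\cO\otimes_PR=i_*\cO_{X^0\times_SY^0}
\]
is a quasi-isomorphism of sheaves of differential graded algebras. The complex $I$ is a module over the source, and derived extension of scalars gives $\E'$.

(e). By Grothendieck duality, $\cF^0$ is also of the form $i_*\cF'$. As $f$ and $g$ are flat, the two convolutions of $\E'$ and $\cF'$ relative to $S$ push forward to the two convolutions of $\E^0$ and $\cF^0$. They are therefore the structure sheaves of the diagonals in $X^0\times_SX^0$ and $Y^0\times_SY^0$.

Suppose that $f$ is smooth. Then $X^0\times_SY^0$ is smooth over $Y^0$, hence regular, so $\E'$ and $\cF'$ are perfect. The convolution on $Y^0\times_SY^0$ is the direct image of a perfect complex under a smooth proper morphism, so $\cO_\Delta$ is perfect on $Y^0\times_SY^0$. Restrict it to $Y_s\times\{y\}$, for a closed point $y$ of a geometric fiber. We find that the skyscraper sheaf $\cO_y$ is perfect on $Y_s$. Hence $Y_s$ is regular and $g$ is smooth. Finally, relative convolution commutes with base change, so $\E'_s$ and $\cF'_s$ are inverse kernels.
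\end{proof}

In characteristic $p$, the geometric generic fiber of a $K$-trivial fibration may be singular or even non-reduced. The hypotheses of Theorem~A exclude this.

\begin{proposition}\label{abelian}
If $X$ satisfies one of the conditions (i)--(iii) of Theorem~A, then every $K$-trivial fibration $f\colon X^0\to S$ is abelian.
\end{proposition}

\begin{proof}
We may extend $k$ to $\ov k$. The generic fiber $X_\eta$ is regular and projective, with $H^0(X_\eta,\cO)=k(S)$. Let $d$ be its dimension; we may assume $d>0$. Let $V$ be the normalization of $(X_{\ov\eta})_{\rm red}$ and let $\pi\colon V\to X$ be the natural map. The image of $\pi$ contains the generic point of $X$, so nonzero sections of line bundles on $X$ stay nonzero on $V$. By Patakfalvi and Waldron \cite[Theorem 1.1]{pw}, there is an effective Weil divisor $D$ on $V$ with
\begin{equation}\label{conductor}
K_V+(p-1)D\sim\pi^*K_X\equiv0 .
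\end{equation}
By Tanaka \cite[Theorem 4.2]{tanaka}, if $X_{\ov\eta}$ is not normal, then $\pi^*K_X-K_V$ is linearly equivalent to a nonzero effective divisor. So $D=0$ implies $X_{\ov\eta}=V$.

Assume (iii). A numerically trivial line bundle on $V$ has at most one section up to scalars. Hence the ratio of two sections of $\omega_X^m$ is constant on $V$, and so is algebraic over $k(S)$. It follows that $\dim S\geq n-1$, that is, $d=1$. Then $\deg K_V\geq-2$, and \eqref{conductor} forces $D=0$ since $p\geq5$. So $X_{\ov\eta}$ is a smooth curve of genus one.

In the other two cases, $V$ has a generically finite morphism to an abelian variety. Under (i), a power of $\omega_X^m\otimes a^*H$ is the sum of an ample and an effective divisor, so its pullback to $V$ is big. Then $(a\pi)^*H$ is big, and $a\pi$ is generically finite. Under (ii), $-(\varphi\pi)^*H$ is numerically equivalent to an effective divisor, so $\varphi\pi$ is constant. Then $V$ is finite over a geometric generic fiber of $\varphi$.

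Suppose that $D\neq0$. A general complete intersection curve lies in the smooth locus of $V$, and it has negative intersection with $K_V$ by \eqref{conductor}. By Miyaoka and Mori \cite{mm}, there is then a rational curve through each of its points. This is impossible, as maps to abelian varieties contract rational curves. Hence $D=0$, and $X_{\ov\eta}=V$ is normal with numerically trivial canonical bundle.

Ejiri and Patakfalvi \cite[Proposition 3.2]{ep} prove that a normal, projective variety of maximal Albanese dimension is an abelian variety if the dual of its canonical sheaf is weakly positive. Numerically trivial line bundles are weakly positive, so this applies to $V$.
\end{proof}

\section{Zeta Functions}

Theorem~A follows from Propositions~\ref{fibration}(c) and~\ref{abelian}, together with the following more precise statement.

\begin{theorem}\label{main}
Let $X,Y/\F_q$ be smooth, projective varieties and let $\Phi_\E\colon D^b(X)\to D^b(Y)$ be an equivalence. If the fibration attached to $\E$ is abelian, then $\zeta(X)=\zeta(Y)$.
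\end{theorem}

\begin{proof}
We keep the notation of Proposition~\ref{fibration}, write $d=n-\dim S$, and put $K=k((t))$. Shrink $S$ so that $f$ is smooth and all its geometric fibers are abelian varieties. Then $g$ is smooth. Its generic fiber has trivial canonical bundle, because equivalences commute with Serre functors. Shrinking $S$ again, choose generators $\xi$ of $\omega_S$, $\theta_X$ of $\omega_{X^0/S}$ and $\theta_Y$ of $\omega_{Y^0/S}$, and set
\[
\Omega_X=\theta_X\wedge f^*\xi,\qquad\Omega_Y=\theta_Y\wedge g^*\xi .
\]
In these trivializations, the isomorphism \eqref{sigma} restricts to an automorphism of $\E^0$, that is, to a unit of $R$. We rescale $\theta_Y$ so that this unit is $1$.

\smallskip
\emph{Step 1. For each $s\in S(K)$, there is a number $\rho(s)>0$ such that $\|\Omega_X\|=\rho(s)$ on $X_s(\ov K)$ and $\|\Omega_Y\|=\rho(s)$ on $Y_s(\ov K)$.}

By Proposition~\ref{fibration}(a),(b), it is enough to prove $\|\Omega_X\|(x)=\|\Omega_Y\|(y)$ for $(x,y)\in Z^0(\ov K)$. Such a point is defined over a finite extension $L/K$, and it extends to $z\colon\Spec\cO_L\to X\times Y$. Some cohomology module of $z^*\E$ has positive rank; let $M$ be its quotient by torsion. The map $\sigma$ is defined on all of $X\times Y$, so it induces an isomorphism of $\cO_L$-lattices
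\[
M\otimes z^*p_X^*\omega_X\xrightarrow{\ \sim\ }M\otimes z^*p_Y^*\omega_Y .
\]
Over $L$, this map is $e\otimes\Omega_X\mapsto e\otimes\Omega_Y$. In terms of generators of the two rank one lattices, it is multiplication by a scalar $\lambda\in L$ with $|\lambda|=\|\Omega_Y\|(y)/\|\Omega_X\|(x)$. Since $\lambda M=M$ and $M\neq0$, we have $|\lambda|=1$.

\smallskip
\emph{Step 2. There is a unit $u\in R^\times$ such that $\Phi_s$ matches $\theta_X$ with $u(s)\theta_Y$ for every field-valued point $s$ of $S$.}

By relative duality, there is a class $\alpha\in H^d(X^0,\cO)$ with $\int_{X^0/S}\theta_X\,\alpha=1$. The complex $G=\Phi_{\E'}(\cO_{X^0})$ on $Y^0$ is perfect, and $\Phi_{\E'}(\alpha)\in\Ext^d(G,G)$. Put
\[
w=\int_{Y^0/S}\theta_Y\,\tr\bigl(\Phi_{\E'}(\alpha)\bigr)\in R .
\]
All these constructions commute with base change. So for every $s$ we have $\tr_{\theta_X}(\alpha_s)=1$ and $\tr_{\theta_Y}(\Phi_s\alpha_s)=w(s)$. Lemma~\ref{trace}, applied to the simple object $\cO_{X_s}$, shows that $w(s)\neq0$ and that $u=w^{-1}$ has the required property.

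\smallskip
\emph{Step 3. We integrate along the fibers.}

By Step~2 and Theorem~B, $\vol(X_s,\theta_X)=|u(s)|\vol(Y_s,\theta_Y)$ for every $s\in S(K)$. The complements of $X^0(K)$ and $Y^0(K)$ have measure zero. Using \ref{measures}, Step~1 and Fubini's theorem, we get
\begin{equation}\label{count}
\begin{aligned}
q^{-n}\,\#X(k)&=\int_{S(K)}\rho(s)^{-1}\vol(X_s,\theta_X)\,|\xi|\\
&=\int_{S(K)}|u(s)|\,\rho(s)^{-1}\vol(Y_s,\theta_Y)\,|\xi|
=\int_{Y(K)}|g^*u|\,d\mu_Y .
\end{aligned}
\end{equation}
The same identity holds, with the same $u$, over every finite extension of $k$.

\smallskip
\emph{Step 4. The function $u$ is constant.}

Otherwise the rational function $g^*u$ has a pole along some divisor of $Y$. After a finite extension of $k$, there is a point of $Y(k)$ near which $g^*u$ is a unit times $y_1^{-e}$, where $e\geq1$ and $y_1$ belongs to a system of local coordinates. But $\int_{|y_1|<1}|y_1|^{-e}\,|dy_1|$ diverges, whereas the left side of \eqref{count} is finite.

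Hence $u\in k^\times$ and $|g^*u|=1$. By \eqref{weil} and \eqref{count}, $X$ and $Y$ have the same number of points over every finite extension of $k$.
\end{proof}

\begin{corollary}\label{betti}
Let $X$ and $Y$ be derived equivalent smooth, projective varieties over a field of characteristic $p>0$. If $X$ satisfies one of the conditions (i)--(iii) over the algebraic closure, then $X$ and $Y$ have the same $\ell$-adic Betti numbers.
\end{corollary}

\begin{proof}
Spread out $X$, $Y$, the kernel and its inverse over a finitely generated $\F_p$-domain. Do the same for the morphisms, line bundles and sections that witness the condition on $X$; in case (i), write a power of the big line bundle as ample plus effective. Theorem~A then applies at a general closed point. By Deligne's theorem on weights, the zeta function determines the Betti numbers, and these are constant in smooth, projective families.
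\end{proof}

\appendix

\section{Derived equivalent torsors have equal volumes}\label{app}

Throughout, $K$ is a non-archimedean local field with residue field $k=\F_q$. Our goal is the following.

\begin{thmB}
Let $\Phi\colon D^b(T)\to D^b(T')$ be an equivalence between smooth, projective varieties over $K$. If $T$ is a torsor under an abelian variety, then so is $T'$, and $\vol(T,\theta)=\vol(T',\theta')$ whenever $\theta$ and $\theta'$ are matched by $\Phi$.
\end{thmB}

The proof has three parts. Tate duality shows that the two torsors are trivial or nontrivial together, which reduces us to abelian varieties $A$ and $B$. Next, $A$ and $\wh A$ have the same volume. Finally, Orlov's isomorphism $A\times\wh A\cong B\times\wh B$ preserves volume forms, so the squares of the two volumes agree.

\subsection{Preliminaries}

Let $T$ be a torsor under an abelian variety $A$ of dimension $d$. By a theorem of Rouquier \cite[Th\'eor\`eme 4.18]{rouquier}, conjugation of autoequivalences by $\Phi$ gives an isomorphism of algebraic groups
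\begin{equation}\label{rouquier}
(A\times\wh A)_{\ov K}\cong\Aut^0(T'_{\ov K})_{\rm red}\times\Pic^0(T'_{\ov K})_{\rm red}.
\end{equation}
The first lemma is known, and we include the short argument.

\begin{lemma}\label{torsor}
The variety $T'$ is a torsor under an abelian variety $B$.
\end{lemma}

\begin{proof}
Derived equivalent varieties over any field have isogenous Picard varieties, by the extension of the Popa--Schnell theorem in the appendix to \cite{honigs2}. So \eqref{rouquier} shows that $\Aut^0(T'_{\ov K})_{\rm red}$ is an abelian variety of dimension $d$. The stabilizers of a faithful action on a variety are affine, and here they are therefore finite. Thus an orbit is closed of dimension $d$, and the action is transitive. A faithful, transitive action of a commutative group is free, so $T'_{\ov K}$ is an abelian variety. We may take $B=\Aut^0(T')$.
\end{proof}

\begin{lemma}\label{points}
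We have $T(K)\neq\emptyset$ if and only if $T'(K)\neq\emptyset$.
\end{lemma}

\begin{proof}
By symmetry, it is enough to assume $T=A$ and find a point of $T'$. Let $b\in\wh B(K)=\Pic^0_{T'/K}(K)$. It is represented by a line bundle $L$ on $T'_{K^s}$ whose isomorphism class is Galois invariant, where $K^s$ is the separable closure. We claim that $L$ descends to $T'$.

Let $\cK$ be the kernel on $(A\times A)_{K^s}$ obtained by conjugating $\Delta_*L$ by $\Phi$. By \eqref{rouquier}, over $\ov K$ it is a line bundle $\alpha\in\wh A$ on the graph of a translation $a\in A$. Since $\cK$ is defined over $K^s$, so are its schematic support and the line bundle on it. Since its isomorphism class is Galois invariant, $(a,\alpha)$ is a $K$-point of $A\times\wh A$. Every point of $\wh A(K)$ comes from a line bundle on $A$, so $\cK$ descends to $K$. Conjugating back proves the claim.

The pairs $(x,\iota)$ with $x\in B$ and $\iota\colon L\cong t_x^*L$ now form an extension $G_L$ of $B$ by $\mathbb G_m$ over $K$. Its class in $\Ext^1(B,\mathbb G_m)=\wh B(K)$ is $\pm b$. The complement of the zero section in $L$ is a $G_L$-torsor that lifts the $B$-torsor $T'$. Hence the boundary map $H^1(K,B)\to\Br(K)$ attached to $b$ kills $[T']$. These boundary maps define Tate's pairing
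\[
H^1(K,B)\times\wh B(K)\longrightarrow\Br(K)=\mathbb Q/\mathbb Z,
\]
which is nondegenerate in every characteristic \cite[I.3.4 and III.7.8]{milne}. Since $b$ was arbitrary, $[T']=0$.
\end{proof}

For a volume form $\theta$ on $A$, let $\wh\theta$ be a volume form on $\wh A$ that is matched with $\theta$ by the equivalence $\Phi_{\mathcal P}\colon D^b(\wh A)\to D^b(A)$ given by the Poincar\'e bundle. This equivalence sends the skyscraper sheaf $\cO_0$ to $\cO_A$. On $\Ext^1$ it induces the usual identification $\Lie\wh A=H^1(A,\cO_A)$. Testing on $\cO_0$ gives
\begin{equation}\label{dualform}
\wh\theta(v_1\wedge\dots\wedge v_d)=\pm\int_A\theta\cup v_1\cup\dots\cup v_d,\qquad v_i\in\Lie\wh A .
\end{equation}
By (M3), the relation between $\theta$ and $\wh\theta$ is symmetric. The next proposition is the result announced in \cite{vologodsky}.

\begin{proposition}\label{dual}
We have $\vol(A,\theta)=\vol(\wh A,\wh\theta)$.
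\end{proposition}

\begin{proof}
For a finite extension $L/K$, let $\cA_L$ and $\wh\cA_L$ be the N\'eron models of $A_L$ and $\wh A_L$. Let $\|\theta\|_L$ be the absolute value of $\theta$ on a generator of $\det\Lie\cA_L$, and define $\|\wh\theta\|_L$ likewise. Since $A(K)=\cA_K(\cO_K)$, Lang's theorem gives
\[
\vol(A,\theta)=\|\theta\|_K\cdot q^{-d}\,\#\cA_K^0(k)\cdot\#\pi_0(k),
\]
where $\pi_0$ is the component group of the special fiber. We show that each of the three factors is the same for $(\wh A,\wh\theta)$.

The second factor equals $\det(1-{\rm Fr}^{-1}\mid(V_\ell A)^I)$, where $I$ is the inertia group and ${\rm Fr}$ is the arithmetic Frobenius. It is therefore an isogeny invariant. For the third, Grothendieck's pairing between the component groups $\pi_0$ of $A$ and $\wh\pi_0$ of $\wh A$ is Galois equivariant, and it is perfect when the residue field is finite \cite{mccallum}. Hence $\#\wh\pi_0(k)=\#H^1(k,\pi_0)=\#\pi_0(k)$.

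It remains to compare the first factors. Once $A_L$ has semiabelian reduction, $\|\theta\|_L$ does not change under further extension of $L$, and
\[
\|\theta\|_K=q^{-c(A)}\|\theta\|_L
\]
by the definition of the base change conductor $c(A)$. Overkamp and Suzuki \cite[Theorem 1.2]{os} prove that $c(A)=c(\wh A)$; in characteristic zero this is due to Chai. So we must show that $\|\theta\|_L=\|\wh\theta\|_L$ for large $L$. By symmetry and rescaling, it suffices to show that $\|\theta\|_L=1$ implies $\|\wh\theta\|_L\leq1$.

By K\"unnemann \cite[\S\S3--4]{kunnemann}, after enlarging $L$ the variety $A_L$ has a regular, projective model $\cM/\cO_L$ with reduced special fiber. The smooth locus of $\cM$ maps to $\cA_L$ by the N\'eron property, and its complement has codimension at least two. Hence $\theta$ extends to a section of the relative dualizing sheaf $\omega_{\cM/\cO_L}$.

The scheme $\cM\times_{\cO_L}\wh\cA_L$ is regular, so the Poincar\'e bundle extends to a line bundle on it. An element $v\in\Lie\wh\cA_L$ is an $\cO_L[\varepsilon]$-point of $\wh\cA_L$. Pull the extended bundle back along $v$ and divide by its pullback along the zero point. This gives a class in $H^1(\cM,\cO_\cM)$ that restricts to $v\in H^1(A_L,\cO)$. Thus, for $v_1,\dots,v_d\in\Lie\wh\cA_L$, the right side of \eqref{dualform} lies in the image of the trace $H^d(\cM,\omega_{\cM/\cO_L})\to\cO_L$. This says that $\|\wh\theta\|_L\leq1$.
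\end{proof}

\subsection{Proof of the volume theorem}

\begin{proof}[Proof of Theorem B]
By Lemmas~\ref{torsor} and~\ref{points}, either both volumes are zero, or we may assume that $T=A$ and $T'=B$ are abelian varieties.

Let $\mu$ be the automorphism $(a_1,a_2)\mapsto(a_1,a_1+a_2)$ of $A\times A$, and put
\[
\Sigma_A=\mu_*\circ({\rm id}\boxtimes\Phi_{\mathcal P})\colon D^b(A\times\wh A)\longrightarrow D^b(A\times A).
\]
Define $\Sigma_B$ in the same way. Conjugation of kernels by $\Phi$ is the equivalence
\[
{\rm Ad}_\Phi=(\Phi^{-1})^t\boxtimes\Phi\colon D^b(A\times A)\longrightarrow D^b(B\times B).
\]
Orlov \cite[Theorem 2.10]{orlov} proves that
\[
\Sigma_B^{-1}\circ{\rm Ad}_\Phi\circ\Sigma_A\cong F_*(-\otimes N)
\]
for an isomorphism $F\colon A\times\wh A\to B\times\wh B$ and a line bundle $N$. Both are defined over $K$, since the kernel of the left side is.

The automorphism $\mu$ preserves $\theta\boxtimes\theta$, and likewise for $B$. By (M1)--(M3), the three functors on the left successively match
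\[
\theta\boxtimes\wh\theta,\qquad\theta\boxtimes\theta,\qquad\theta'\boxtimes\theta',\qquad\theta'\boxtimes\wh{\theta'} .
\]
By (M2), $F^*(\theta'\boxtimes\wh{\theta'})=\pm\,\theta\boxtimes\wh\theta$, and hence
\[
\vol(A,\theta)\vol(\wh A,\wh\theta)=\vol(B,\theta')\vol(\wh B,\wh{\theta'}).
\]
By Proposition~\ref{dual}, this reads $\vol(A,\theta)^2=\vol(B,\theta')^2$. Volumes are nonnegative, so the theorem follows.
\end{proof}

\end{document}
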